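# Universes, collection, and the independence of quotient inductive types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quotient inductive types with infinitary constructors can be built from quotients and inductive types, given a weak form of choice. The standard argument that some such assumption is needed uses a proper class of strongly compact cardinals, and it does not apply to type theories with universes. We construct, in ZFC, a topos in which a closed, countably presented quotient inductive type does not exist, namely the free σ-Heyting algebra on countably many generators. The topos interprets intuitionistic set theory IZF with Collection, so the non-existence of this algebra is consistent with IZF provided only that ZF is consistent. Each inaccessible cardinal gives the topos a universe, so quotients, inductive types, impredicative propositions and universes do not suffice to construct the algebra at any universe level. The topos is obtained by gluing the category of sets, in both directions, to a topos of isomorphism-invariant constructions on countable nonstandard models.

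## 1. Introduction

A *quotient inductive type* (QIT) is declared by listing constructors for its elements together with equations between them [AK16]. The example that concerns us is the type of formulas of countably infinitary intuitionistic propositional logic, taken up to provable equivalence. Its element constructors are

$$
\begin{aligned}
\mathsf{var} &: \mathbb N\to\mathsf{Form}\\
\bot,\top &: \mathsf{Form}\\
\wedge,\vee,\Rightarrow &: \mathsf{Form}\to\mathsf{Form}\to\mathsf{Form}\\
\textstyle\bigwedge,\bigvee &: (\mathbb N\to\mathsf{Form})\to\mathsf{Form}
\end{aligned}\tag{1.1}
$$

and its equations say that it is a Heyting algebra in which $\bigwedge$ and $\bigvee$ are countable meet and join. Thus $\mathsf{Form}$ is the free *σ-Heyting algebra* on $\mathbb N$.

With countable choice, $\mathsf{Form}$ is a quotient of an inductive type of raw formulas. Choice is used to pick representatives for a sequence of equivalence classes. Fiore, Pitts and Steenkamp [FPS22] show that much less is enough. In a topos with a natural numbers object, every *QW-type*, that is, every initial algebra for a possibly infinitary equational theory, exists in any universe that satisfies a version of the axiom WISC of weakly initial sets of covers [vdBM14].

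Can the last trace of choice be removed? The standard evidence that it cannot is due to Blass [Bla83, Section 9], and was carried over to type theory by Lumsdaine and Shulman [LS20]. It consists of an equational theory that has no initial algebra in Gitik's model of ZF, where every uncountable well-ordered cardinal is singular [Git80]. This argument has two limitations.

First, Gitik's model is built from a proper class of strongly compact cardinals. Karagila [Kar14] and Roberts [Rob15] showed that WISC itself can fail without large cardinals. For initial algebras in ZF no such improvement is possible. They all exist if the regular cardinals are unbounded [Bla83], and otherwise Jensen's covering lemma implies that $0^\#$ exists; see also [BS09].

Secondly, the argument says nothing about universes. An inaccessible cardinal is regular, so the usual way of giving a model of ZF a universe also gives it Blass's algebra. For this reason [FPS20, Section 4] and [FPS22, Section 4] point out that the argument leaves open whether QW-types can be constructed in type theory with universes.

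We remove both limitations for constructive foundations.

**Theorem 1.1.** *If ZF is consistent, then so is IZF, with Collection, together with weak excluded middle and the statement that there is no free σ-Heyting algebra on $\mathbb N$.*

**Theorem 1.2.** *Suppose there are infinitely many inaccessible cardinals. Then the type theory of [FPS22, Section 2] has a model in which, for every $i$, the statement that the universe $\mathcal U_i$ contains a free σ-Heyting algebra on $\mathbb N$ is false.*

The hypothesis of Theorem 1.1 is optimal, because IZF and ZF are equiconsistent [Fri73]. Theorem 1.2 uses one inaccessible for each universe, just as the ordinary set-theoretic model does. It shows that the choice hypothesis of [FPS22, Theorem 6.1] cannot simply be dropped, even for a closed signature with countable arities, and even if the QW-type is allowed to lie in a higher universe.

Both theorems come from one topos $\mathcal E$. Gaifman [Gai64] and Hales [Hal64] proved that there is no free *complete* Boolean algebra on countably many generators. We arrange that the countable operations of $\mathcal E$ can simulate intersections indexed by arbitrary sets, so that their theorem applies to (1.1). For this we need a topos in which every set has a countable counterpart, but in which every object still has only a set of global elements. That topos is built in Section 4, and it is glued to the category of sets in Section 5. Section 6 carries out the simulation, and Section 7 interprets set theory and universes.

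Several ingredients are adapted from earlier work. The back-and-forth argument of nonstandard length in Proposition 4.5 is the one familiar from Lindström's theorem [Lin69]. The gluing is a variant of Artin gluing [Wra74]. The interpretation of IZF follows Osius [Osi74] and Fourman [Fou80]. That local smallness and upper bounds for sets of objects can replace cocompleteness in such an interpretation is an idea of Awodey, Butz, Simpson and Streicher [ABSS14].

## 2. Type theory and set theory

The type theory of [FPS22] is extensional Martin-Löf type theory with W-types, effective quotients, an impredicative type of propositions satisfying extensionality and unique choice, and universes $\mathcal U_0:\mathcal U_1:\cdots$. It is an internal language for toposes with a natural numbers object $\mathbb N$ and a hierarchy of universes in the sense of Streicher [Str05].

**Definition 2.1 (Universe).** A *universe* in a topos is a class of morphisms, called *small*, such that:

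1. all monomorphisms are small, and so are $\mathbb N\to1$ and $\Omega\to1$;
2. small maps are closed under pullback and composition;
3. if $g:Z\to Y$ and $f:Y\to X$ are small, then so is the dependent product $\Pi_f g$;
4. there is a small map $\mathrm{El}\to U$ of which every small map is a pullback.

A *hierarchy* is an increasing sequence of universes such that each $U_i\to1$ belongs to the next universe.

Quotients and W-types in a topos can be constructed as subobjects of objects formed from the given data and $\mathbb N$ by finitely many products and power objects; see [MP00] for W-types. So a universe is closed under them.

IZF is the intuitionistic theory whose axioms are Extensionality, Pairing, Union, Power Set and Infinity, together with the schemes of $\in$-Induction, Separation and Collection for all formulas. *Weak excluded middle* is the scheme $\neg\varphi\vee\neg\neg\varphi$.

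Our metatheory is ZFC. Large categories are definable classes, and equivalence classes that are proper classes are represented by Scott's trick. We write $\omega$ for the natural numbers of the metatheory, $V_\theta$ for the levels of its cumulative hierarchy, and $\mathcal P$ for power objects.

## 3. σ-Heyting algebras

**Definition 3.1.** A *σ-lattice* is a bounded lattice $Q$ with operations $\bigwedge,\bigvee:Q^{\mathbb N}\to Q$ satisfying

$$
f(i)\wedge\textstyle\bigwedge f=\bigwedge f,\qquad
x\wedge\bigwedge f=\bigwedge\lambda j.\,(x\wedge f(j)),\qquad
\bigwedge\lambda j.\,x=x
\tag{3.1}
$$

and the three dual equations. A *σ-Heyting algebra* is a σ-lattice that is also a Heyting algebra. It is *marked* if it comes with a map $\mathbb N\to Q$. Homomorphisms are required to preserve all of this structure.

The equations (3.1) say exactly that $\bigwedge f$ is the greatest lower bound of $f$. Marked σ-Heyting algebras are the algebras for a signature with countably many operations and countably many equations, all arities and sets of variables being finite or countably infinite. The QIT (1.1) is the corresponding QW-type [FPS22, Definition 3.2], that is, an initial marked σ-Heyting algebra.

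We use the Gaifman–Hales theorem in Solovay's form. For an infinite cardinal $\lambda$, let $K_\lambda$ be the set of finite sequences from $\lambda$, ordered by extension. For an up-set $O\subseteq K_\lambda$, let $O^\perp$ be the largest up-set disjoint from $O$. The up-sets with $O=O^{\perp\perp}$ form a complete Boolean algebra $\mathrm{RO}(K_\lambda)$, in which meets are intersections and the complement of $O$ is $O^\perp$. It has an antichain of size $\lambda$, and so it has $2^\lambda$ elements.

**Theorem 3.2** ([Sol66]). *For each infinite cardinal $\lambda$ there is a sequence $(O_j)_{j\in\omega}$ that generates $\mathrm{RO}(K_\lambda)$ under complements and arbitrary meets.*

Theorems 1.1 and 1.2 will be deduced from the following result.

**Theorem 3.3.** *There is a non-degenerate topos $\mathcal E$ with a natural numbers object such that:*

1. *$\mathcal E$ is locally small, and for every set of objects there is one object into which they all embed;*
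2. *every non-initial object has a global element, and weak excluded middle holds;*
3. *for every marked σ-Heyting algebra $Q$ there is a marked σ-Heyting algebra $L$, carried by a subobject of $\mathcal{PP}(Q+\mathbb N)$, with no homomorphism $Q\to L$;*
4. *every increasing sequence of inaccessible cardinals determines a hierarchy of universes in $\mathcal E$.*

## 4. Countable models

### 4.1. Stages and points

**Definition 4.1 (Stage).** A *stage* is a triple $c=(\theta,a,k)$, where $\theta>\omega$ is a limit ordinal, $a\in V_\theta$ and $k\in\omega$. A set is *$c$-definable* if it is an element of $V_\theta$ that is definable without further parameters in $(V_\theta,\in,a)$. For $c'=(\theta',a',k')$, we write $c<c'$ if $k\le k'$ and both $V_\theta$ and $a$ are $c'$-definable.

If $c<c'$, then every $c$-definable set is $c'$-definable, by relativizing its definition to $V_\theta$. The stages therefore form a partially ordered class. It is directed, and any finitely many sets are $c$-definable for all sufficiently large $c$, since $a$ may be a tuple that lists them.

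**Definition 4.2 (Point).** A *$c$-point* is a triple $m=(M,N,n)$ in which:

- $M$ is a structure elementarily equivalent to $(V_\theta,\in,a)$, whose underlying set is a subset of $\omega$;
- $N$ is a nonstandard natural number of $M$;
- $n\in\omega$ and $n\ge k$.

A morphism between $c$-points with the same $n$ is an isomorphism of structures that preserves $N$. There are no morphisms between points with different $n$. This defines a groupoid $\mathcal G_c$.

The groupoid $\mathcal G_c$ has cardinality at most $2^{\aleph_0}$, and it is non-empty by the compactness and Löwenheim–Skolem theorems. Each $c$-definable set $x$ has an interpretation $x^M\in M$, which does not depend on the definition chosen.

For $c<c'$ there is a *restriction* functor $\mathcal G_{c'}\to\mathcal G_c$, written $m\mapsto m|c$. It replaces $M$ by the substructure consisting of the $M$-elements of $(V_\theta)^M$, with distinguished element $a^M$. Restriction functors compose strictly. For $c$-definable $x$, they change neither $x^M$ nor its set of $M$-elements.

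**Definition 4.3.** Let $\mathcal D$ be the directed colimit of the functor categories $[\mathcal G_c,\mathbf{Set}]$ along precomposition with restriction. So an object of $\mathcal D$ is a functor on some $\mathcal G_c$. A morphism is a natural transformation defined at some sufficiently large stage, two being identified if they agree at a later stage. We put $\Gamma Y=\mathcal D(1,Y)$, and write $\Delta S$ for the constant functor with value $S$.

For functors on a groupoid, finite limits, finite colimits, exponentials, the subobject classifier and the natural numbers object are all computed pointwise. Precomposition preserves them. Hence $\mathcal D$ is a topos with natural numbers object $\Delta\omega$. It is non-degenerate because no $\mathcal G_c$ is empty.

**Notation 4.4.** A statement about finitely many objects and morphisms of $\mathcal D$ holds *at points* if it holds at every $c$-point, for all sufficiently large $c$. When reasoning at points we call the point $(M,N,n)$, and write $Y$ for the value of an object $Y$ there.

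Every set $A$ determines an object $FA$ of $\mathcal D$, given at points by

$$FA=\{z\in M\mid M\models z\in A^M\}.$$

Every function $f:A\to B$ determines a morphism $Ff:FA\to FB$, given by $f^M$. Every $x\in A$ determines a global element $\hat x\in\Gamma FA$, given by $x^M$, and $Ff(\hat x)=\widehat{f(x)}$.

Elementary equivalence gives the principle of *transfer*: a true first-order statement about finitely many sets, and about functions, relations and constants on them, holds of their images under $F$ at points. In particular, $F:\mathbf{Set}\to\mathcal D$ preserves finite limits, finite coproducts and surjections. If $B\subseteq A$ and $x\in A\setminus B$, then $\hat x\notin FB$ at points.

At points, every $FA$ is countable, however large $A$ may be.

### 4.2. Local smallness

A global element of $Y$ may be defined at any one of a proper class of stages. The next result shows that these stages give only a set of different elements.

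**Proposition 4.5 (Smallness).** *Let $Y$ be a functor on $\mathcal G_c$, where $c=(\theta,a,k)$. Then $\Gamma Y$ is a set. If $\kappa>\theta$ is inaccessible and every value of $Y$ has cardinality less than $\kappa$, then $|\Gamma Y|<\kappa$.*

*Proof.* Let $y$ be a global element of $Y$, given at a stage $c'=(\theta',a',k')>c$. We assign to $y$ an invariant, drawn from a fixed set, that determines it.

For a finite sequence $\vec x=(x_1,\dots,x_r)$ from $V_{\theta'}$, put $x_0=a'$ and

$$
d(\vec x)=\big\langle\{(i,j)\mid x_i=x_j\},\ \{(i,j)\mid x_i\in x_j\},\ \{(i,x_i)\mid x_i\in V_\theta\}\big\rangle,
$$

where $0\le i,j\le r$. This is an element of $V_\theta$. Define

$$
\tau_0(\vec x)=\langle d(\vec x),\emptyset\rangle,\qquad
\tau_{j+1}(\vec x)=\big\langle d(\vec x),\ \{\tau_j(\vec x,x)\mid x\in V_{\theta'}\}\big\rangle .
\tag{4.1}
$$

For each $j$, all values of $\tau_j$ lie in one $V_{\theta+l}$ with $l$ finite. So the sequence $b=(\tau_j(\,))_{j\in\omega}$ lies in $V_{\theta+\omega+1}$. Let

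$$c_b=(\theta+\omega+\omega,\ \langle V_\theta,a,b\rangle,\ k),$$

so that $c<c_b$. Choose a stage $c''$ above $c'$ and $c_b$ at which the function $\tau$ is definable.

*Claim.* If $m$ and $m'$ are $c''$-points with $m|c_b=m'|c_b$, then $y(m)=y(m')$.

Let $M$ and $M'$ be their structures. These have the same natural numbers and the same interpretation of $b$, and the values of $\tau^M$ and $\tau^{M'}$ lie in their common part. Take tuples $\vec x$ from $m|c'$ and $\vec x'$ from $m'|c'$ of the same standard finite length. Call them *matched* if

$$\tau^M_j(\vec x)=\tau^{M'}_j(\vec x')\quad\text{for some nonstandard } j.$$

The empty tuples are matched, because $b^M=b^{M'}$ and $N$ is nonstandard. Suppose $\vec x$ and $\vec x'$ are matched at $j$, and let $x$ be an element of $m|c'$. Both structures satisfy (4.1), so there is an $x'$ in $m'|c'$ with $\tau^M_{j-1}(\vec x,x)=\tau^{M'}_{j-1}(\vec x',x')$. Since $j-1$ is still nonstandard, the extended tuples are matched. The same holds with $M$ and $M'$ exchanged.

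Matched tuples have the same value of $d$. Hence $x_i\mapsto x'_i$ is a partial isomorphism that respects the distinguished element and is the identity on those $x_i$ that belong to $m|c$. Since the structures are countable, going back and forth produces an isomorphism $m|c'\to m'|c'$ whose restriction to $c$ is the identity. Naturality of $y$ with respect to this isomorphism proves the claim.

Now let

$$R=\{(m|c_b,\ y(m))\mid m\text{ is a }c''\text{-point}\}.$$

Suppose another global element $\tilde y$ yields the same $b$ and the same $R$. At a point $m$ of a sufficiently large stage we have $(m|c_b,\tilde y(m))\in R$. So some $c''$-point $m'$ satisfies $m'|c_b=m|c_b$ and $y(m')=\tilde y(m)$. The claim gives $y(m)=\tilde y(m)$. Thus $y=\tilde y$ in $\mathcal D$.

There are at most $|V_{\theta+\omega+1}|$ possibilities for $b$. For each of them, $R$ is a subset of the product of a set of size at most $2^{\aleph_0}$ with the union of the values of $Y$. Both assertions follow. ∎

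Since $\mathcal D(Y,Z)\cong\Gamma(Z^Y)$, the topos $\mathcal D$ is locally small, and $\Gamma:\mathcal D\to\mathbf{Set}$ is a functor that preserves finite limits.

**Lemma 4.6.** *For every set of objects of $\mathcal D$ there is one object into which they all embed.*

*Proof.* Let $Y$ be a functor on $\mathcal G_c$ with $c=(\theta,a,k)$. Let $S$ be the set of pairs $(m',y')$ with $y'\in Y(m')$. Send $y\in Y(m)$ to

$$\{((m',Y(\psi)(y)),\ \psi^{-1})\mid \psi:m\to m'\text{ in }\mathcal G_c\}.$$

This assignment is natural in $m$. It is injective, as one sees by taking $\psi$ to be the identity. At later stages the underlying set of $m|c$ is $FV_\theta$, so we have a monomorphism

$$Y\rightarrowtail\mathcal P\big(\Delta S\times\mathcal P(\Delta\omega\times FV_\theta)\big).$$

Enlarging $S$ and $\theta$ enlarges the object on the right, and one choice of $S$ and $\theta$ serves for any set of objects. ∎

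## 5. Construction of the topos

### 5.1. Motivating the construction

An object of $\mathcal E$ will consist of a set $X_0$ of global elements and an object $X_1$ of $\mathcal D$. Each element of $X_1$ has a *shadow* in $FX_0$, and each element of $X_0$ gives a global element of $X_1$.

Sequences can then carry information in both directions. At a point, the shadow of a sequence has an entry at the nonstandard index $N$. So a sequence whose actual entries are all trivial can carry an arbitrary element of $FX_0$. Conversely, a global sequence has an entry at the index $n$ of a point, and $n$ eventually exceeds each numeral. So a global sequence that is trivial at every numeral can carry a global element of $X_1$ whose shadow is trivial.

Between these two steps we are at a point, where $FA$ is countable for every $A\subseteq X_0$. A countable meet taken there will have the effect of a meet over $A$.

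### 5.2. Gluing in both directions

**Definition 5.1.** An object of $\mathcal E$ is a quadruple $X=(X_0,X_1,p,s)$, where $X_0$ is a set, $X_1$ is an object of $\mathcal D$, and

$$p:X_1\to FX_0,\qquad s:X_0\to\Gamma X_1,\qquad p(s(x))=\hat x\ \text{ for all }x\in X_0.$$

A morphism $f:X\to Y$ consists of $f_0:X_0\to Y_0$ and $f_1:X_1\to Y_1$ such that $p\circ f_1=Ff_0\circ p$ and $f_1(s(x))=s(f_0(x))$ for all $x\in X_0$.

The stage at which an equation involving $s(x)$ holds may depend on $x$.

**Proposition 5.2.** *$\mathcal E$ is a non-degenerate topos with a natural numbers object, and it satisfies Theorem 3.3(1). The forgetful functor $\mathcal E\to\mathbf{Set}\times\mathcal D$ is conservative and preserves finite limits and finite colimits.*

*Proof.* The forgetful functor is conservative, and it creates finite limits because $F$ and $\Gamma$ preserve them. It has a right adjoint $C$, given by

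$$C(A,Y)=\big(A\times\Gamma Y,\ \ Y\times F(A\times\Gamma Y),\ \ \pi_2,\ \ (a,y)\mapsto(y,\widehat{(a,y)})\big).$$

Indeed, given $g:X_0\to A$ and $h:X_1\to Y$, there is exactly one morphism $f:X\to C(A,Y)$ with these first components. It has $f_0(x)=(g(x),h(s(x)))$ and $f_1=(h,\,Ff_0\circ p)$.

By Beck's theorem, $\mathcal E$ is the category of coalgebras for a comonad that preserves finite limits on the topos $\mathbf{Set}\times\mathcal D$. It is therefore a topos [Joh02, A4.2.1]. The forgetful functor preserves colimits because it is a left adjoint.

The natural numbers object is $\mathbb N=(\omega,\Delta\omega,p,s)$, where $p(j)=j^M$ at points and $s(j)$ is constantly $j$. Given $1\to X\to X$, recursion in $\mathbf{Set}$ and in $\mathcal D$ determines the two components of a map $\mathbb N\to X$. They commute with $p$ by uniqueness of recursion in $\mathcal D$, and with $s$ by induction on $\omega$.

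Local smallness is inherited from $\mathcal D$. Each $X$ embeds into $C(X_0,X_1)$, and $C$ preserves monomorphisms. So Lemma 4.6 gives the rest of Theorem 3.3(1). ∎

In particular, equality, conjunction and existential quantification are computed separately in the two components. The subobject classifier has

$$\Omega_0=2,\qquad\Omega_1=\Delta\{(b,b')\in2\times2\mid b\le b'\},$$

with $p(b,b')=b'$ and $s(b)=(b,b)$. The characteristic map of a subobject $S\rightarrowtail X$ records, for $x\in X_1$, whether $x\in S_1$ and whether $p(x)\in FS_0$.

For a set $A$, put $\nabla A=(A,FA,\mathrm{id},x\mapsto\hat x)$. The functor $\nabla$ is right adjoint to $X\mapsto X_0$, and it preserves finite coproducts because $F$ does. Every subobject $S$ of $\nabla A$ is contained in $\nabla S_0$.

**Lemma 5.3.** *The global elements of $X$ are the elements of $X_0$. Theorem 3.3(2) holds, and for each $X$ there is a monomorphism $\nabla(2^{X_0})\rightarrowtail\mathcal PX$.*

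*Proof.* A morphism $1\to X$ is a pair $(x,s(x))$ with $x\in X_0$. If $X_0$ is empty, then $X_1$ maps to $F\emptyset=0$, so $X$ is initial.

Given $S\rightarrowtail X$, pull back $\nabla S_0$ and $\nabla(X_0\setminus S_0)$ along $X\to\nabla X_0$ to obtain a decomposition $X=X'+X''$. Neither $X'\cap\neg S$ nor $X''\cap S$ has a global element, so both are initial. Hence $X'\le\neg\neg S$ and $X''\le\neg S$, which proves weak excluded middle.

Finally, $X\mapsto X_0$ preserves products, so $\nabla(2^{X_0})\cong(\nabla2)^X\cong(1+1)^X\rightarrowtail\Omega^X$. ∎

### 5.3. Dependent products

Let $g:Z\to Y$ and $f:Y\to X$ be morphisms of $\mathcal E$. For $x\in X_0$, write $Z_x\to Y_x$ for their pullback along the global element $x$.

**Lemma 5.4.** *The dependent product $\Pi_f g:P\to X$ can be described as follows.*

- *$P_0$ is the set of pairs $(x,\sigma)$, where $x\in X_0$ and $\sigma$ is a section in $\mathcal E$ of $Z_x\to Y_x$. Put $\mathrm{ev}_0((x,\sigma),y)=\sigma_0(y)$.*
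- *At points, $P_1$ is the set of triples $(x,\varphi,\sigma)$, where $x\in X_1$, the element $\varphi\in FP_0$ lies over $p(x)$, and $\sigma$ is a section of $g_1$ over $f_1^{-1}(x)$ such that $p(\sigma(y))=F\mathrm{ev}_0(\varphi,p(y))$ for all $y$.*
- *$p(x,\varphi,\sigma)=\varphi$ and $s(x,\sigma)=(s(x),\widehat{(x,\sigma)},\sigma_1)$.*

*Proof.* Put $\mathrm{ev}_1((x,\varphi,\sigma),y)=\sigma(y)$. The displayed conditions make $\mathrm{ev}$ a morphism. Given $q:W\to X$ and $e:W\times_XY\to Z$ over $Y$, define

$$
\bar e_0(w)=(q_0(w),\ e(w,-)),\qquad
\bar e_1(w)=(q_1(w),\ F\bar e_0(p(w)),\ e_1(w,-)),
\tag{5.1}
$$

where in the first formula $w$ is regarded as a global element. Then $\bar e$ commutes with $p$ and $s$, and composing it with $\mathrm{ev}$ gives $e$.

Conversely, let $\bar e$ be any morphism over $X$ with that property. Evaluation determines the last entry of $\bar e_1(w)$, and the component $\sigma_0$ of the section in $\bar e_0(w)$. Commutation with $s$ then determines $\sigma_1$, and commutation with $p$ determines the middle entry of $\bar e_1(w)$. ∎

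We need two special cases. First, $(X^{\mathbb N})_0=\mathcal E(\mathbb N,X)$, and at points

$$
(X^{\mathbb N})_1=\{(\varphi,f)\mid \varphi\in F\mathcal E(\mathbb N,X),\ f:\omega\to X_1,\ \forall j\in\omega.\ p(f(j))=F\mathrm{ev}_0(\varphi,j^M)\}.
\tag{5.2}
$$

Secondly, let $R\rightarrowtail X\times\mathbb N$ and $S=\{x\mid\forall j:\mathbb N.\,R(x,j)\}$. Then at points

$$
x\in S_1\iff p(x)\in FS_0\ \text{ and }\ (x,j)\in R_1\text{ for all }j\in\omega.
\tag{5.3}
$$

## 6. Non-existence of the free algebra

### 6.1. An operation of unbounded arity

Let $Q$ be a σ-lattice in $\mathcal E$. We shall define an element $\mathsf T(A)\in Q_0$ for every subset $A\subseteq Q_0$.

At points, $Q_1$ is a lattice with top element $s(\top)$. Let

$$Q^\top=\{q\in Q_1\mid p(q)=\hat\top\},$$

and let $\mathbf 1\in\mathcal E(\mathbb N,Q)$ be the sequence with constant value $\top$. By (5.2), each function $f:\omega\to Q^\top$ gives an element $(\hat{\mathbf 1},f)$ of $(Q^{\mathbb N})_1$.

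**Lemma 6.1.** *At points, $\bigwedge_1(\hat{\mathbf 1},f)$ is the greatest lower bound of $f$ in $Q^\top$, for every $f:\omega\to Q^\top$.*

*Proof.* It lies in $Q^\top$ because $\bigwedge\mathbf 1=\top$. It is a lower bound by the first equation of (3.1). Let $q\in Q^\top$ be another lower bound. By (5.1), the terms $\lambda j.\,(q\wedge f(j))$ and $\lambda j.\,q$ both have the value $(\hat{\mathbf 1},\,j\mapsto q)$. The other two equations of (3.1) then give $q\wedge\bigwedge_1(\hat{\mathbf 1},f)=q$. ∎

In the internal language, define $\lim:Q^{\mathbb N}\to Q$ and $\delta:Q\times\mathbb N\to Q^{\mathbb N}$ by

$$
\lim f=\bigvee_i\bigwedge_j f(i+j),\qquad
\delta(x,l)(j)=\begin{cases}x&\text{if }j=l,\\ \top&\text{otherwise.}\end{cases}
$$

They satisfy

$$
\lim\delta(x,l)=\top,\qquad\qquad \bigwedge_j\delta(x,l)(i+j)=x\quad\text{if }i\le l.
\tag{6.1}
$$

The definition of $\mathsf T(A)$ has three steps.

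1. Define $h:FQ_0\to Q^\top$ at a point $(M,N,n)$ by
$$h(z)=\lim\nolimits_1\big(F\delta_0(z,N),\ j\mapsto s(\top)\big).$$
The argument satisfies (5.2), because $j^M\ne N$ for all $j\in\omega$. The value lies in $Q^\top$ by transfer of the first equation of (6.1). The map $h$ is natural, because morphisms of points preserve $N$.

2. At points, let $t_A$ be the greatest lower bound in $Q^\top$ of
$$\{s(\top)\}\cup\{h(z)\mid z\in FA\}.$$
This set is countable, so Lemma 6.1 applies to any enumeration of it. A greatest lower bound does not depend on the enumeration, and it is preserved by isomorphisms. Hence $t_A$ is a global element of $Q_1$.

3. Define $g^A:\mathbb N\to Q$ by $g^A_0(j)=\top$ and, at a point $(M,N,n)$,
$$g^A_1(j)=\begin{cases}t_A&\text{if }j=n,\\ s(\top)&\text{otherwise.}\end{cases}$$
This commutes with $p$ because $t_A\in Q^\top$. It commutes with $s$ because, for each fixed $j$, we have $n>j$ at points. Put
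$$\mathsf T(A)=\textstyle\bigwedge_0(g^A).$$

**Lemma 6.2.** *If $r:Q\to Q'$ is a homomorphism of σ-lattices in $\mathcal E$, then $r_0(\mathsf T(A))=\mathsf T(r_0[A])$ for every $A\subseteq Q_0$.*

*Proof.* By (5.1), the map $r^{\mathbb N}$ sends $(\varphi,f)$ to $(F(r\circ-)(\varphi),\ r_1\circ f)$. Since $r$ commutes with $\top$, $\delta$ and $\lim$, it follows that $r_1(h(z))=h(Fr_0(z))$. It also follows that $r_1$ preserves the greatest lower bounds of Lemma 6.1.

By transfer, $Fr_0$ maps $FA$ onto $F(r_0[A])$. Hence $r_1(t_A)=t_{r_0[A]}$, and so $r\circ g^A=g^{r_0[A]}$. Finally, $r$ preserves $\bigwedge$. ∎

**Proposition 6.3.** *Let $K$ be a set and let $Q=\mathcal P(\nabla K)$, so that $Q_0$ is the set of subobjects of $\nabla K$. For $A\subseteq Q_0$, put $I=\{y\in K\mid\forall S\in A.\ y\in S_0\}$. Then $\mathsf T(A)=\nabla I$.*

*Proof.* Let $\varepsilon\rightarrowtail\nabla K\times Q$ be the membership relation, so that $\varepsilon_0=\{(y,S)\mid y\in S_0\}$. Meets and joins in $Q$ are given by universal and existential quantification. By (5.3), at points we have

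$$
\big(y,\textstyle\bigwedge_1(\varphi,f)\big)\in\varepsilon_1
\iff
\big(y,F{\textstyle\bigwedge_0}(\varphi)\big)\in F\varepsilon_0\ \text{ and }\ \forall j\in\omega.\ (y,f(j))\in\varepsilon_1 .
\tag{6.2}
$$

Existential quantification is computed pointwise. So $(y,h(z))\in\varepsilon_1$ if and only if, for some $i\in\omega$, the element $y$ belongs to the meet of the $i$-th shift of the sequence in step 1. All actual entries of this shifted sequence are $s(\top)$. Its shadow has meet $z$, by transfer of (6.1), because $i^M\le N$. Therefore (6.2) gives

$$(y,h(z))\in\varepsilon_1\iff(y,z)\in F\varepsilon_0 .$$

Now apply (6.2) to the sequence $(\hat{\mathbf 1},f)$ that computes $t_A$. The condition on the shadow holds trivially, so

$$(y,t_A)\in\varepsilon_1\iff\forall z\in FA.\ (y,z)\in F\varepsilon_0\iff y\in FI,$$

where the second equivalence is transfer of the definition of $I$.

Let $R=\{(y,j)\mid y\in g^A(j)\}\rightarrowtail\nabla K\times\mathbb N$. We have shown that

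$$R_0=K\times\omega,\qquad R_1=\{(y,j)\mid j\ne n\text{ or }y\in FI\}.$$

By definition, $\mathsf T(A)$ is the largest subobject $S$ of $\nabla K$ with $S\times\mathbb N\le R$, that is, with $S_1\le FI$. The subobject $\nabla I$ has this property. If $S$ has it and $y\in S_0$, then $\hat y\in S_1\subseteq FI$ at points, so $y\in I$. Hence $S\le\nabla I$. ∎

### 6.2. The test algebra

*Proof of Theorem 3.3(3).* Let $Q$ be a marked σ-Heyting algebra in $\mathcal E$. Put $\lambda=|Q_0|+\aleph_0$ and $K=K_\lambda$.

Since $\nabla$ preserves finite limits, $\nabla K$ is a poset in $\mathcal E$. Let $L\rightarrowtail\mathcal P(\nabla K)$ be its object of up-sets. This is a complete Heyting algebra, and its inclusion into $\mathcal P(\nabla K)$ is a homomorphism of σ-lattices. There is an injection $K\to2^{Q_0+\omega}$, so Lemma 5.3 gives

$$L\rightarrowtail\mathcal P(\nabla K)\rightarrowtail\mathcal{PP}(Q+\mathbb N).$$

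Each up-set $O\subseteq K$ gives a global element $\nabla O$ of $L$, and its negation in $L$ is

$$\neg\nabla O=\nabla(O^\perp).\tag{6.3}$$

Indeed, $\nabla(O^\perp)$ is an up-set disjoint from $\nabla O$. If $S$ is any global up-set disjoint from $\nabla O$, then $S_0$ is an up-set disjoint from $O$, so $S\le\nabla S_0\le\nabla(O^\perp)$.

Take $(O_j)$ as in Theorem 3.2. Pull back $\nabla\{(j,y)\mid y\in O_j\}$ along $\mathbb N\times\nabla K\to\nabla\omega\times\nabla K$. The resulting relation is upward closed in its second argument. It defines a marking $\mathbb N\to L$ that sends each numeral $j$ to $\nabla O_j$.

Suppose that $r:Q\to L$ is a homomorphism of marked σ-Heyting algebras, and let

$$\mathcal B=\{O\in\mathrm{RO}(K)\mid\nabla O\in r_0[Q_0]\}.$$

Then $\mathcal B$ contains every $O_j$, and it is closed under complements by (6.3). Given $\mathcal A\subseteq\mathcal B$, let $A=r_0^{-1}\{\nabla O\mid O\in\mathcal A\}$. Apply Lemma 6.2 to the composite $Q\to L\to\mathcal P(\nabla K)$, and then Proposition 6.3. This gives

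$$r_0(\mathsf T(A))=\mathsf T(\{\nabla O\mid O\in\mathcal A\})=\nabla\big(\textstyle\bigcap\mathcal A\big).$$

So $\mathcal B$ is closed under arbitrary meets, and $\mathcal B=\mathrm{RO}(K)$ by Theorem 3.2. Therefore $2^\lambda\le|Q_0|\le\lambda$, a contradiction. ∎

## 7. Interpreting set theory and universes

### 7.1. Intuitionistic set theory

A *transitive object* in a topos is an object with a relation that is extensional and well-founded, the latter in the sense that it admits induction. We use the following standard facts; see [Osi74], [Joh77, Section 9.2] and [Shu19].

- Between two transitive objects there is at most one simulation. It is an isomorphism onto an initial segment, and we write $T\subseteq T'$ when it exists.
- If $T$ is transitive, then so is $\mathcal PT$, and $T\subseteq\mathcal PT$. The object $(\mathbb N,<)$ is transitive.
- Every well-founded relation has a simulation onto a transitive object, its extensional quotient.

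**Lemma 7.1.** *Every set of transitive objects of $\mathcal E$ has an upper bound for $\subseteq$.*

*Proof.* Embed their underlying objects into one object $X$, using Theorem 3.3(1). Let $W$ be the object of pairs $(R,x)$, where $R$ is a well-founded relation on $X$ and $x:X$. Put $(R,x')\prec(R,x)$ when $R(x',x)$. This relation is well-founded, and each of the given transitive objects has a simulation into it. Its extensional quotient is therefore an upper bound. ∎

For each formula $\varphi(x_1,\dots,x_r)$ of set theory and each transitive $T$, we define a subobject $[\![\varphi]\!]_T\rightarrowtail T^r$. Atomic formulas and connectives are interpreted in the internal logic. For the quantifiers, consider the subobjects

$$
\{\vec x:T^r\mid\exists y:T'.\ (\vec x,y)\in[\![\varphi]\!]_{T'}\},\qquad
\{\vec x:T^r\mid\forall y:T'.\ (\vec x,y)\in[\![\varphi]\!]_{T'}\}
\tag{7.1}
$$

for $T'\supseteq T$. The first increases with $T'$ and the second decreases. Since $T^r$ has only a set of subobjects, some set of objects $T'$ realizes all the values that occur. Above an upper bound for that set, both expressions are constant. We take these eventual values as $[\![\exists y\,\varphi]\!]_T$ and $[\![\forall y\,\varphi]\!]_T$.

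By simultaneous induction on $\varphi$, the subobject $[\![\varphi]\!]_T$ is the restriction of $[\![\varphi]\!]_{T'}$ whenever $T\subseteq T'$. This justifies the monotonicity just used. Call $\varphi$ *valid* if $[\![\varphi]\!]_T=T^r$ for all $T$. Validity is closed under intuitionistic deduction: each quantifier rule reduces to the corresponding rule of the internal logic on taking $T'$ sufficiently large.

**Proposition 7.2.** *The axioms of IZF and all instances of weak excluded middle are valid.*

*Proof.* Let the parameters of an axiom range over $T$. A quantifier bounded by an element of $T$ may be taken to range over $T$, since $T$ is an initial segment of every $T'\supseteq T$.

Extensionality and $\in$-Induction follow from the extensionality and well-foundedness of each $T'$. The sets required by Pairing, Union and Separation are subsets of $T$, and hence elements of $\mathcal PT$. For Separation we use the fact that every formula is interpreted by a subobject.

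By extensionality, any subset of an element of $T$ lies in $\mathcal PT$. Its power set is therefore an element of $\mathcal{PP}T$. Infinity is witnessed by $\mathbb N$, as an element of $\mathcal P\mathbb N$.

For Collection, choose $T'$ at which the first expression in (7.1) has reached its eventual value. Then $\forall x\in a\,\exists y\,\varphi$ implies $\forall x\in a\,\exists y\in b\ \varphi$, where $b$ is $T'$ regarded as an element of $\mathcal PT'$.

Weak excluded middle holds by Lemma 5.3. ∎

*Proof of Theorem 1.1.* A global element of a transitive object $T$ determines a subobject of $T$, its extension. In the interpretation, power sets have power objects as their extensions, and the set of natural numbers has extension $\mathbb N$. So products, function sets, subsets and functions of such global sets correspond to products, exponentials, subobjects and morphisms in $\mathcal E$.

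Suppose the sentence "there is an initial marked σ-Heyting algebra" had a non-zero truth value. By Theorem 3.3(2) it would have a global witness, and this would give a marked σ-Heyting algebra $Q$ in $\mathcal E$. The algebra $L$ of Theorem 3.3(3) is carried by a subobject of $\mathcal{PP}(Q+\mathbb N)$. So $L$ and its structure are also represented by global sets. Initiality makes the existence of a homomorphism $Q\to L$ valid. By Theorem 3.3(2) again, there is such a homomorphism in $\mathcal E$, a contradiction.

The negation of the sentence is therefore valid, and $\bot$ is not. The interpretation is defined in ZFC one formula at a time. Hence a contradiction in the theory of Theorem 1.1 would yield one in ZFC, and so in ZF. ∎

### 7.2. Universes

Fix an inaccessible cardinal $\kappa$. Bounding the cardinalities of fibres does not suffice to obtain a universe, because an object of $\mathcal D$ with countable values can have arbitrarily many global elements. We shall also bound the part of $M$ on which a fibre depends.

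Write $H_\beta(B)$ for the $\beta$-th level of the cumulative hierarchy over a set $B$ of atoms. If $B$ is countable and $\beta<\kappa$, then $|H_\beta(B)|<\kappa$. Every subset of $H_\kappa(B)$ of cardinality less than $\kappa$ is an element of $H_\kappa(B)$.

Let $\mathcal N$ be the object of $\mathcal D$ given at points by $H_\kappa(FV_\kappa)$. We call its elements *names*. For $\gamma\in F\kappa$, let $\mathcal N_\gamma$ consist of the names built from atoms that have rank less than $\gamma$ according to $M$.

**Definition 7.3.** A morphism $f:Y\to X$ of $\mathcal E$ is *$\kappa$-small* if the fibres of $f_0$ have cardinality less than $\kappa$, and there are a function $w:X_0\to\kappa$ and a morphism $\nu:Y_1\to\mathcal N$ with the following property. At points, for every $x\in X_1$, the fibre $f_1^{-1}(x)$ has cardinality less than $\kappa$, and $\nu$ maps it injectively into $\mathcal N_{Fw(p(x))}$. We call $(w,\nu)$ a *bound* for $f$.

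**Lemma 7.4.** *The $\kappa$-small maps satisfy conditions (1)–(3) of Definition 2.1.*

*Proof.* For a monomorphism, take $\nu$ constantly $\emptyset$. The objects $\mathbb N_1$ and $\Omega_1$ are constant functors, whose elements can be named without atoms. For the pullback of $f$ along $q$, compose $w$ with $q_0$ and $\nu$ with the projection.

Let $f:Y\to X$ and $g:Z\to Y$ have bounds $(w,\nu)$ and $(v,\mu)$. By regularity of $\kappa$, there is a function $w':X_0\to\kappa$ with

$$w(x)\le w'(x)\qquad\text{and}\qquad v(y)\le w'(f_0(y)).$$

By transfer, the corresponding inequalities hold at points. So $w'$ and $z\mapsto\langle\nu(g_1(z)),\mu(z)\rangle$ form a bound for $f\circ g$, whose fibres have cardinality less than $\kappa$ by regularity.

Now let $P\to X$ be the dependent product of Lemma 5.4. We first count the elements $(x,\sigma)$ of $P_0$ over a fixed $x\in X_0$. The component $\sigma_1$ determines $\sigma_0$, since $p(\sigma_1(s(y)))=\widehat{\sigma_0(y)}$. In turn, $\sigma_1$ is determined by the name

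$$\{\langle\nu(y),\mu(\sigma_1(y))\rangle\mid y\in f_1^{-1}(s(x))\}.\tag{7.2}$$

Fix a stage at which $s(x)$ and the bounds are defined and have their stated properties. It has at most $2^{\aleph_0}$ points, so the names of the elements of $Y_1$ and $Z_1$ over $s(x)$ have ranks bounded below $\kappa$. There is therefore a $\beta<\kappa$, independent of $\sigma$, such that (7.2) is a global element of $H_\beta(FV_{w'(x)})$. This object is defined at a stage with $\theta<\kappa$. By Proposition 4.5 it has fewer than $\kappa$ global elements.

So the fibres of $P_0\to X_0$ have cardinality less than $\kappa$. Choose $\iota:P_0\to\kappa$ that is injective on each fibre, and increase $w'(x)$ so that it exceeds the values of $\iota$ over $x$. At points, give $(x,\varphi,\sigma)\in P_1$ the name

$$\big\langle F\iota(\varphi),\ \{\langle\nu(y),\mu(\sigma(y))\rangle\mid y\in f_1^{-1}(x)\}\big\rangle,$$

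whose first entry is an atom. By transfer, this name lies in $\mathcal N_{Fw'(p(x))}$, and for fixed $x$ it determines $\varphi$ and $\sigma$. There are countably many choices of $\varphi$ and fewer than $\kappa$ choices of $\sigma$. Hence $P\to X$ is $\kappa$-small. ∎

**Lemma 7.5.** *There is a $\kappa$-small map $\mathrm{El}\to U$ of which every $\kappa$-small map is a pullback. If $\kappa'>\kappa$ is inaccessible, then $U\to1$ is $\kappa'$-small.*

*Proof.* At a point, let $\gamma\in F\kappa$ and $A\in FV_\kappa$. A *$(\gamma,A)$-code* is a function $\pi$ from a subset of $\mathcal N_\gamma$ of cardinality less than $\kappa$ to the set of $M$-elements of $A$. As a set of pairs, a code is itself a name.

Let $U_0$ be the set of quadruples $(\gamma,A,\pi,\sigma)$ such that:

- $\gamma<\kappa$ and $A\in V_\kappa$;
- $\pi\in\Gamma\mathcal N$ is a $(\hat\gamma,\hat A)$-code at points;
- $\sigma:A\to\Gamma\mathcal N$, and for each $a\in A$ we have $\sigma(a)\in\operatorname{dom}\pi$ and $\pi(\sigma(a))=\hat a$ at points.

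At points, let $U_1$ be the set of pairs $(u,\pi)$, where $u\in FU_0$ and $\pi$ is a code for the first two components of $u$. Put $p(u,\pi)=u$. For $u=(\gamma,A,\pi,\sigma)\in U_0$, put $s(u)=(\hat u,\pi)$.

Let $\mathrm{El}_0$ consist of the pairs $(u,a)$ with $u=(\gamma,A,\pi,\sigma)\in U_0$ and $a\in A$. At points, let $\mathrm{El}_1$ consist of the triples $(u,\pi,b)$ with $(u,\pi)\in U_1$ and $b\in\operatorname{dom}\pi$. Put

$$p(u,\pi,b)=(u,\pi(b)),\qquad s(u,a)=(\hat u,\pi,\sigma(a)).$$

The projection $\mathrm{El}\to U$ is $\kappa$-small, with $w(\gamma,A,\pi,\sigma)=\gamma$ and $\nu(u,\pi,b)=b$.

Let $f:Y\to X$ be $\kappa$-small with bound $(w,\nu)$. Choose bijections $e_x:f_0^{-1}(x)\to A_x$ with $A_x\in V_\kappa$, and let $e:Y_0\to V_\kappa$ be their union. At points, for $x\in X_1$, put

$$\pi_x=\{\langle\nu(y),Fe(p(y))\rangle\mid y\in f_1^{-1}(x)\}.$$

Define $\chi:X\to U$ by

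$$
\chi_0(x)=\big(w(x),\ A_x,\ \pi_{s(x)},\ a\mapsto\nu(s(e_x^{-1}(a)))\big),\qquad
\chi_1(x)=\big(F\chi_0(p(x)),\ \pi_x\big).
$$

Define $Y\to\mathrm{El}$ by $y\mapsto(\chi_0(f_0(y)),e(y))$ and $y\mapsto(\chi_1(f_1(y)),\nu(y))$. Both pairs commute with $p$ and $s$ by construction. In each component, the second morphism maps the fibre over $x$ bijectively onto the fibre over $\chi(x)$. So the resulting square is a pullback.

Finally, Proposition 4.5 gives $|\Gamma\mathcal N|<\kappa'$, and hence $|U_0|<\kappa'$. At points, $|U_1|\le\kappa$. Choose an injection $\iota:U_0\to\kappa'$ and give $(u,\pi)$ the name $\langle F\iota(u),\pi\rangle$. Together with any ordinal below $\kappa'$ that exceeds $\kappa$ and the values of $\iota$, this is a bound for $U\to1$. ∎

Every $\kappa$-small map is $\kappa'$-small when $\kappa<\kappa'$. So Lemmas 7.4 and 7.5 prove Theorem 3.3(4), which completes the proof of that theorem.

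*Proof of Theorem 1.2.* Interpret $\mathcal U_i$ by the $\kappa_i$-small maps, where $\kappa_0<\kappa_1<\cdots$ are inaccessible. Let $I_i$ be the closed type of marked σ-Heyting algebras $Q:\mathcal U_i$ such that, for every marked σ-Heyting algebra $L:\mathcal U_i$, there exists a homomorphism $Q\to L$.

If $I_i$ were not initial in $\mathcal E$, it would have a global element, and hence a $\kappa_i$-small algebra $Q$ with this property. The algebra $L\rightarrowtail\mathcal{PP}(Q+\mathbb N)$ of Theorem 3.3(3) would be $\kappa_i$-small too, so it would have a global code in $\mathcal U_i$. The object of homomorphisms $Q\to L$ would then be inhabited, and so would have a global element. This contradicts Theorem 3.3(3).

Thus $I_i$ is empty in the model for every $i$. A QW-type for (1.1) in $\mathcal U_i$ would be an element of it. ∎

## 8. Conclusion

The existence of infinitary quotient inductive types does not follow from Power Set, Separation and Collection over intuitionistic logic, nor from quotients, inductive types, impredicativity and universes. Even a weakly initial algebra for (1.1) may fail to exist. The same holds for every weaker theory that can be interpreted in those considered here, such as the constructive set theory CZF. We finish with some consequences and some questions that remain.

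### WISC and sized types

By [FPS22, Theorem 6.1], none of the universes of $\mathcal E$ satisfies the indexed form of WISC. The earlier construction of QW-types in [FPS20] uses no choice principle. It combines inductive-inductive definitions, strictly positive occurrences of quotients, and sized types. Theorem 1.2 shows that this combination cannot be justified in an arbitrary topos with universes.

### Excluded middle

The theory of Theorem 1.1 is equiconsistent with ZF. If weak excluded middle is strengthened to excluded middle, it implies that the regular cardinals are bounded, and so acquires large cardinal strength. The need for large cardinals in Blass's theorem is therefore a feature of classical logic.

### Univalent universes

Smallness in Definition 7.3 requires a chosen bound. We do not claim that our universes satisfy descent or realignment [GSS22], or that they come from univalent universes. Whether univalence and propositional resizing suffice to construct QW-types in a higher universe is not settled here.

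### Image-preserving equations

Swan [Swa22] constructs in ZF all QW-types whose equations preserve images, including unordered countably branching trees, and asks whether this can be done in IZF. Our argument depends on the equation $\lim\delta(x,l)=\top$, which discards the variable $x$. It does not answer his question.
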